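# Effective linearity in quasi-stationary binary inspiral: Error bounds at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-stationary, or periodic standing-wave, method infers the radiation of a binary from a solution in which ingoing and outgoing waves balance. For nonlinear fields its accuracy has been known only from numerical examples. We study the standard 3+1 scalar model, with point particles of speed $v$ and a screening nonlinearity of strength $\lambda$. With $\varepsilon$ of order $(1+\lambda)^{-1/2}\ln(2+\lambda)$ and $\varepsilon v$ small, we prove (i) that the outgoing and radiation-balanced fields exist, and are unique among fields that are weakly nonlinear in the wave zone; (ii) that the inferred wave amplitudes have relative error $O(\varepsilon v^2)$, with the optimal power of $v$; (iii) that an explicit phase correction reduces this error to $O(\varepsilon v^4)$. The constants are independent of $\lambda$. The results therefore cover slow orbits at every coupling, and relativistic orbits at strong coupling. The original 2+1 model is treated in an appendix.

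## 1. Introduction and overview

A compact binary that loses energy slowly is nearly stationary in a rotating frame. Following Detweiler and collaborators [1], Whelan, Krivan and Price [2] proposed to approximate it by an exactly periodic system. They distinguished the true inspiral (type I), constrained circular orbits with outgoing waves (type II), and circular orbits with balanced radiation (type III). For a nonlinear scalar field in 2+1 dimensions they defined a type-III field by the time symmetric Green function (TSGF). They found numerically that the type-II waves can be extracted from it even when the nonlinearity is strong, and they argued that the error should be as small as radiation reaction.

This property became known as *effective linearity*. Andrade et al. [3] and Bromley, Owen and Price [4] tested it in 3+1 dimensions, with a stronger nonlinearity and no spatial cutoff. The method was later carried to general relativity (GR) [5]. The evidence in all this work is numerical. The rigorous results concern other questions. Torre [6] proved existence and uniqueness for the linear 2+1 boundary value problem, and uniqueness in higher dimensions. Bičák and Schmidt [7] analyzed linear helical fields, and helical motions in scalar gravity were constructed in [8]. We know of no proof of effective linearity, and of no bound on its error.

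Our first goal is to give both for the model of [3,4], without treating the coupling as small or fixed. The field equation is of mixed type and has no global maximum principle. It does have one inside the light cylinder, where all the strong nonlinearity lies. We show that this controls the response of the strong field region uniformly in $\lambda$.

Our second goal is to identify the error and reduce it. Radiation reaction in this model is of relative order $v^5$. If the nonlinearity carries the Gaussian cutoff of [2], the extraction error is indeed $O(v^5)$. Without the cutoff it is of order $v^2$, because the waves scatter off the Coulomb field. That scattering can be computed from the type-III solution itself and corrected for.

Section 2 constructs the periodic fields. Section 3 compares them and gives the improved extraction. Section 4 discusses the scope of the results. Appendices A and B contain estimates for the Green functions and for the screening of the particles. Appendix C treats the 2+1 model of [2].

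## 2. Screened scalar field with periodic orbits

We set the speed of light and the orbital radius to 1, so that the angular velocity $\Omega$ is also the speed $v$. In corotating spherical coordinates $r,\theta,\varphi$ the particles are at $x_\pm=(\pm1,0,0)$. Let $d$ be the distance to the nearer one. The field equation is

$$
\mathcal L\psi+\lambda\eta(r)f(\psi)=\sigma\equiv Q(\delta_{x_+}+\delta_{x_-}),\qquad
\mathcal L=-\nabla^2+\Omega^2\partial_\varphi^2,\qquad f(s)=\frac{s^5}{1+s^4},
\tag{1}
$$

with $\lambda\ge0$ and $Q>0$. For $\eta\equiv1$ this is the model of [3,4], with the field rescaled and the signs of the field and of $\lambda$ reversed. We also allow $\eta=e^{-\alpha^2r^2}$ with $\alpha>0$. The function $f'$ is bounded, and

$$0\le f'(s)\le5s^4,\qquad |f'(s)-5s^4|\le 9s^8 .$$

Fix $v_1\in[\frac12,1)$ and let $0<\Omega\le v_1$. **The positive constants $C$, $c$ depend only on $v_1,Q,\alpha$, and never on $\lambda$ or $\Omega$.** Put

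$$r_\Omega=\tfrac12(1+1/\Omega),\qquad r_1=\tfrac12(1+1/v_1)\le r_\Omega .$$

On the ball $r\le r_\Omega$ the operator $\mathcal L$ is uniformly elliptic, with bounded coefficients and no term of order zero. The maximum principle and the usual interior estimates [9, chapters 8 and 9] apply there.

Each particle is screened within a small core, as observed in [3]. We define a core radius and an amplitude by

$$
\varepsilon=\min\{\varepsilon_0,\;B(1+\lambda)^{-1/2}\ln(2+\lambda)\},\qquad A=(1+\lambda)^{-1/4}\varepsilon^{1/2}.
\tag{2}
$$

Here $\varepsilon_0=(r_1-1)/16$, and $B\geq1$ is a constant fixed in Appendix B. Note that $A\le1$ and $\lambda A^4\le\varepsilon^2$.

We begin with the linear problem. If $R_\beta$ denotes rotation through $\beta$ about the orbital axis, the retarded inverse of $\mathcal L$ is

$$
G_{\rm out}g(x)=\int\frac{g(R_{\Omega|x-y|}\,y)}{4\pi|x-y|}\,d^3y .
\tag{3}
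$$

Reversing $\Omega$ gives $G_{\rm in}$, and $G_{\rm TS}=\frac12(G_{\rm out}+G_{\rm in})$. We write $G$ for any of these three positive operators, and $N$ for the Newtonian potential, which is (3) with $\Omega=0$. Three properties will be used.

**(G1)** If $|g|\le\gamma$ and $\gamma$ is axisymmetric, then $|Gg|\le N\gamma$. This is immediate from (3).

**(G2)** For source points $|y|\le r_\Omega$, the kernel of $G$ lies between $c/|x-y|$ and $C/|x-y|$ (Appendix A). Using (G2) for $|y|\le r_1$ and (G1) outside gives

$$
G\big[(\varepsilon+d)^{-k}\big]\le \frac{C\varepsilon^{3-k}}{\varepsilon+d},\qquad k=4,5 .
\tag{4}
$$

**(G3)** Let $\chi$ be a fixed smooth function of $d/\varepsilon$ with values in $[0,1]$, equal to 0 for $d\le2\varepsilon$ and to 1 for $d\ge3\varepsilon$. The operator $G\mathcal L$ is the identity on distributions of compact support. Hence $z=G\nu$ implies

$$
\chi z=G\mathcal L(\chi z),\qquad \mathcal L(\chi z)=\chi\nu+[\mathcal L,\chi]z,\qquad
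|[\mathcal L,\chi]z|\le C\sup_S\big(\varepsilon^{-2}|z|+|\nu|\big).
\tag{5}
$$

Here $S=\{\varepsilon\le d\le4\varepsilon\}$ contains the support of the commutator, and the inequality is the interior gradient estimate. Equation (5) replaces the cores by a source on $S$, a device familiar from black box scattering theory [10].

We turn to the nonlinear problem. Let $X$ be the space of continuous functions with finite norm $\sup(1+r)|\phi|$. A *solution* is a function $\psi\in G\sigma+X$ such that

$$
\psi=G\mu,\qquad \mu=\sigma-\lambda\eta f(\psi).
\tag{6}
$$

We call it *admissible* if

$$
r|\psi|\le c_0(1+\lambda)^{-1/4}\Omega^{-1/2}=c_0A(\varepsilon\Omega)^{-1/2}\qquad\text{for } r\ge r_\Omega ,
\tag{7}
$$

where $c_0\le1$ is fixed in Appendix B. This is a precise form of the requirement in [2] that the effective coupling in the wave zone, here $\lambda\psi^4$, be small compared with $\Omega^2$. Nothing is assumed about the size of the field near the particles.

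**Theorem 1.** *There is $c_*>0$, independent of $\lambda$ and $\Omega$, such that for $\varepsilon\Omega\le c_*$ equation (6) has exactly one admissible solution for each choice of $G$. These solutions $\psi_{\rm out},\psi_{\rm in},\psi_{\rm TS}$ are even under $x\to-x$.*

The hypothesis holds for all $\lambda\ge0$ if $\Omega\le c_*$. It holds for all $\Omega\le v_1$ if $\lambda$ is large enough.

The proof rests on two lemmas. The first is proved in Appendix B.

**Lemma 1.** *Every admissible solution with source $t\sigma$, $0\le t\le1$, satisfies*

$$
|\psi|\le MA/d\quad(d\ge\varepsilon),\qquad |\mathcal L(\chi\psi)|\le CA\varepsilon^2(\varepsilon+d)^{-5},
\tag{8}
$$

*with $M$ independent of $t,\lambda,\Omega$.*

For two such solutions, the *secant potential*

$$V=\lambda\eta\int_0^1f'\big(\psi_1+\tau(\psi_2-\psi_1)\big)\,d\tau$$

is bounded, and (8) gives

$$
V\ge0,\qquad V\le5M^4\varepsilon^2\eta\,d^{-4}\quad(d\ge\varepsilon).
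\tag{9}
$$

In the cores $V$ is as large as $\lambda$. The next estimate does not depend on its size there.

**Lemma 2.** *There is a constant $K\ge4$ such that the following holds when $\varepsilon\Omega$ is small enough. Let $V$ be bounded and satisfy (9), and let $z,h$ be bounded functions with $z=-G\big(V(z+h)\big)$. Then*

$$
|z|\le\Gamma+C(\beta+\sup\Gamma)\frac{\varepsilon}{\varepsilon+d},\qquad
\Gamma=G(\chi V|h|),\quad \beta=\sup_{d\le K\varepsilon}|h| .
\tag{10}
$$

*Proof.* Let $Z=\sup|z|$. By (5) and (9),

$$|\mathcal L(\chi z)|\le\chi V|h|+C(Z+\beta)\varepsilon^2(\varepsilon+d)^{-4}.$$

Then (4) gives

$$
\chi|z|\le\Gamma+C_1(Z+\beta)\frac{\varepsilon}{\varepsilon+d},
\tag{11}
$$

with $C_1$ independent of $K$. Take $K=\max(4,2C_1)$. For $d\ge K\varepsilon$ we obtain $|z|\le\sup\Gamma+\frac12(Z+\beta)$.

If $\varepsilon\Omega<(1-v_1)/2K$, the set $d\le K\varepsilon$ lies in the ball $r<r_\Omega$. On that set $\mathcal Lz=-V(z+h)$ is nonpositive where $z>\beta$ and nonnegative where $z<-\beta$. The maximum principle therefore bounds $|z|$ there by the larger of $\beta$ and its boundary maximum. Hence

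$$Z\le\max\{\beta,\ \sup\Gamma+\tfrac12(Z+\beta)\},\qquad\text{so}\qquad Z\le\beta+2\sup\Gamma .$$

This proves (10) for $d\le3\varepsilon$. Substitution in (11) proves it elsewhere. ∎

*Proof of Theorem 1.* The difference of two admissible solutions satisfies Lemma 2 with $h=0$, so it vanishes. This gives uniqueness, and hence evenness.

Suppose $u+sG(Vu)=h$ with $u,h\in X$ and $0\le s\le1$. Apply Lemma 2 to $z=u-h$ with potential $sV$, and estimate $\Gamma$ by (4). The result is $\|u\|_X\le C\|h\|_X$. By the method of continuity in $s$ [9, Theorem 5.2], $1+GV$ is invertible on $X$, with inverse bounded by $C$.

Now fix $\lambda$ and $\Omega$. Write $\psi=tG\sigma+\phi$, and let $I$ be the set of $t\in[0,1]$ for which an admissible solution with source $t\sigma$ exists. It contains $0$. The map

$$(t,\phi)\mapsto\phi+\lambda G\big(\eta f(tG\sigma+\phi)\big)$$

is $C^1$ into $X$, because $|f''(s)|\le C\min(1,|s|^3)$ and $0<G\sigma\le C/d$. At a solution its $\phi$ derivative is an operator $1+GV$ of the kind just inverted. For small $c_*$, the bound (8) is at least twice as strong as (7). The implicit function theorem thus shows that $I$ is open in $[0,1]$.

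For $t,t'\in I$ we have

$$(1+GV)(\phi_t-\phi_{t'})=-(t-t')\,G(VG\sigma),$$

with $V$ the secant potential. So $\phi_t$ is Lipschitz in $t$, and $I$ is closed. Therefore $1\in I$. ∎

## 3. Radiation-balanced fields and the outgoing waves

For a source $\nu$ that is even under $x\to-x$, define

$$
a_{\ell m}[\nu]=\int\nu\,j_\ell(|m|\Omega r)\,Y^*_{\ell m}\,d^3x,\qquad
\|a\|^2=\sum m^2|a_{\ell m}|^2,
\tag{12}
$$

where $\ell=2,4,\dots$ and $0<|m|\le\ell$. At large $r$ and for $m>0$, the $Y_{\ell m}$ component of $G_{\rm out}\nu$ is asymptotic to $im\Omega\,a_{\ell m}h^{(1)}_\ell(m\Omega r)$. That of $G_{\rm TS}\nu$ is asymptotic to $-m\Omega\,a_{\ell m}n_\ell(m\Omega r)$. The luminosity of the outgoing wave is $P=\Omega^2\|a\|^2$.

Fitting $\psi_{\rm TS}$ to Neumann functions, as in [2], therefore yields $a^{\rm TS}=a[\mu_{\rm TS}]$. The extracted outgoing field with these amplitudes is

$$\psi_{\rm ext}=G_{\rm out}\mu_{\rm TS}.$$

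The true amplitudes are $a^{\rm out}=a[\mu_{\rm out}]$. We write $E=\|a^{\rm TS}\|$, so that the waves have size $E/r$. The linear superposition of the ingoing and outgoing solutions is $\psi_{\rm LSIO}=\frac12(\psi_{\rm in}+\psi_{\rm out})$.

The fit also yields the Coulomb coefficient $q=\frac1{4\pi}\int\mu_{\rm TS}\,d^3x$, since the spherical average of $\psi_{\rm TS}$ is asymptotic to $q/r$. From it we form the phases

$$
\delta_{\ell m}=-\frac{5\pi\lambda q^4\,m|m|\,\Omega^2}{(2\ell-1)(2\ell+1)(2\ell+3)} .
\tag{13}
$$

These are the Born phase shifts of the potential $5\lambda q^4/r^4$, known from atomic scattering [11]. The improved extraction replaces $a^{\rm TS}_{\ell m}$ by $e^{i\delta_{\ell m}}a^{\rm TS}_{\ell m}$.

**Theorem 2.** *Let $\varepsilon\Omega\le c_*$.*

*(a) If $\eta\equiv1$, then*

$$
|\psi_{\rm out}-\psi_{\rm ext}|+|\psi_{\rm LSIO}-\psi_{\rm TS}|\le C\varepsilon\Omega^2\,\frac Er\qquad(r\ge r_1),
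\tag{14}
$$

$$
\|a^{\rm out}-a^{\rm TS}\|\le C\varepsilon\Omega^2E,\qquad
\|a^{\rm out}-e^{i\delta}a^{\rm TS}\|\le C\varepsilon\Omega^4E .
\tag{15}
$$

*In particular, the extracted luminosity has relative error at most $C\varepsilon\Omega^4$.*

*(b) If $\eta\equiv1$ and $\lambda>0$ is small enough, then $E>0$ and*

$$\|a^{\rm out}-a^{\rm TS}\|\ge(c\lambda\Omega^2-C\Omega^4)E .$$

*The power $\Omega^2$ in (15) therefore cannot be improved.*

*(c) If $\eta=e^{-\alpha^2r^2}$, then $\|a^{\rm out}-a^{\rm TS}\|\le C\varepsilon\Omega^5E$.*

All the errors are measured against the actual radiation $E$. To obtain such bounds we need to control a free wave by its luminosity.

**Lemma 3.** *For $\|b\|<\infty$ let $W_b=\sum m\,b_{\ell m}j_\ell(|m|\Omega r)Y_{\ell m}$ and $W_b^\sharp=\sup_\varphi|W_b|$. Then*

$$
\|W_b^\sharp/r\|_{L^2}+\|r^{-1}\partial_\varphi W_b\|_{L^2}\le C\Omega^{-1/2}\|b\|,\qquad
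|W_b|+|\partial_\varphi W_b|\le C\|b\|\Omega^2r^2\quad(r\le r_\Omega).
\tag{16}
$$

*For every even source $\nu$,*

$$
\|a[\nu]\|\le C\Omega^2\int_{r\le r_\Omega}r^2|\nu|\,d^3x+C\Omega^{-1/2}\|r\nu\|_{L^2(r\ge r_\Omega)} .
\tag{17}
$$

*Proof.* We use the Weber–Schafheitlin integrals [12, §13.41]

$$
\int_0^\infty j_\ell^2(s)\,ds=\frac{\pi}{2(2\ell+1)},\qquad
\int_0^\infty \frac{j_\ell^2(s)}{s^2}\,ds=\frac{\pi}{(2\ell-1)(2\ell+1)(2\ell+3)} .
\tag{18}
$$

The first of these, with $|m|\le\ell$, gives

$$\|r^{-1}\partial_\varphi W_b\|_{L^2}^2=\sum\frac{\pi|m|^3|b_{\ell m}|^2}{2(2\ell+1)\Omega}\le\frac{\pi}{4\Omega}\|b\|^2 .$$

Since $W_b$ has zero mean in $\varphi$, we have $(W_b^\sharp)^2\le C\int|\partial_\varphi W_b|^2d\varphi$. This proves the first part of (16).

In the variable $\Omega x$, the equation $\mathcal LW_b=0$ is independent of $\Omega$ and is elliptic in the unit ball. The $L^2$ norm of $W_b$ on that ball is at most $C\|b\|$. Interior estimates bound its $C^2$ norm by $C\|b\|$ on $|\Omega x|\le(1+v_1)/2$. As $W_b$ is even and vanishes at the origin, the second part of (16) follows.

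Finally,

$$\Big|\sum m^2b^*_{\ell m}a_{\ell m}[\nu]\Big|=\Big|\int\nu\,(\partial_\varphi W_b)^*\,d^3x\Big| .$$

Inserting (16) and taking the supremum over $\|b\|=1$ gives (17). ∎

The functions $j_\ell Y_{\ell m}$ in (12) are annihilated by $\mathcal L$. Hence $a[\mathcal Lz]=a[\mathcal L(\chi z)]$, because $(1-\chi)z$ has compact support. Applying this to $\psi_{\rm TS}$ and using (8) and (17), we find

$$
E\le CA,\qquad |q|\le CA .
\tag{19}
$$

We also need the shape of the field outside the orbit. The following is proved in Appendix A.

**Lemma 4.** *For $\eta\equiv1$ and each choice of $G$,*

$$
|G\mu_{\rm TS}-q/r|\le CA\,r^{-1}(r^{-2}+\Omega^2)\qquad(r\ge r_1).
\tag{20}
$$

*Proof of Theorem 2.* The radiation reaction field of the TSGF solution is

$$w=\psi_{\rm ext}-\psi_{\rm TS}=\tfrac12(G_{\rm out}-G_{\rm in})\mu_{\rm TS}.$$

It is bounded, by (4) and (8), since $\mu_{\rm TS}$ may be replaced here by $\mathcal L(\chi\psi_{\rm TS})$. On the azimuthal mode $m$, the operator $\frac12(G_{\rm out}-G_{\rm in})$ has kernel $i\sin(m\Omega|x-y|)/4\pi|x-y|$. The addition theorem then gives $w=i\Omega W_b$ with $b=a^{\rm TS}$. By Lemma 3,

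$$
|w|\le C\Omega^3Er^2\quad(r\le r_\Omega),\qquad \|w^\sharp/r\|_{L^2}\le C\Omega^{1/2}E .
\tag{21}
$$

Let $z=\psi_{\rm out}-\psi_{\rm ext}$, and let $V$ be the secant potential between $\psi_{\rm TS}$ and $\psi_{\rm out}$. Subtracting the integral equations gives the exact relation

$$
z=-G_{\rm out}\big(V(z+w)\big).
\tag{22}
$$

Lemma 2 thus applies with $h=w$ and $\beta\le C\Omega^3E$.

*The fields.* Put

$$\Lambda(r)=\ln\Big(1+\frac1{\Omega(1+r)}\Big).$$

We split the source of $\Gamma=G_{\rm out}(\chi V|w|)$ into three regions.

- On $r\le r_1$ it is at most $C\Omega^3E\varepsilon^2(\varepsilon+d)^{-4}$. By (4) it contributes at most $C\Omega^3E\varepsilon/(\varepsilon+d)$.
- On $r_1\le r\le r_\Omega$ it is at most $C\Omega^3E\varepsilon^2r^{-2}$. By (G1) it contributes at most $C\Omega^3E\varepsilon^2\Lambda$.
- On $r\ge r_\Omega$ it is at most $C\varepsilon^2r^{-4}w^\sharp$. By (G1) and the Schwarz inequality it contributes at most

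$$C\varepsilon^2\|w^\sharp/r\|_{L^2}\Big(\int_{|y|\ge r_\Omega}\frac{d^3y}{|y|^6|x-y|^2}\Big)^{1/2}\le\frac{C\varepsilon^2\Omega^3E}{1+\Omega r}\le C\varepsilon^2\Omega^3E\Lambda .$$

Concavity of the logarithm gives $\Lambda(0)\le(1+r)\Lambda(r)$. Therefore (10) yields, everywhere,

$$
|z|\le C\Omega^3E\Big(\frac{\varepsilon}{\varepsilon+d}+\varepsilon^2\Lambda\Big).
\tag{23}
$$

The same bound holds for $z'=\psi_{\rm in}-G_{\rm in}\mu_{\rm TS}$, and $\psi_{\rm LSIO}-\psi_{\rm TS}=\frac12(z+z')$. Since $\Lambda\le1/(\Omega r)$, this proves (14).

*The amplitudes.* Let $V_\infty=5\lambda q^4r^{-4}$. By (19), $V_\infty\le C\varepsilon^2r^{-4}$. For $r\ge r_1$, equations (14), (19) and (20) show that both $\psi_{\rm TS}$ and $\psi_{\rm out}$ differ from $q/r$ by at most $CAr^{-1}(r^{-2}+\Omega^2)$. Hence

$$
|V-V_\infty|\le C\varepsilon^2r^{-4}(r^{-2}+\Omega^2)\qquad(r\ge r_1).
\tag{24}
$$

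By (22), $a^{\rm out}-a^{\rm TS}=a[\mathcal Lz]=a[\mathcal L(\chi z)]$, where

$$
\mathcal L(\chi z)=-V_\infty w+\nu,\qquad
\nu=[\mathcal L,\chi]z-\chi Vz-(\chi V-V_\infty)w .
\tag{25}
$$

Orthogonality and the second integral in (18) give, exactly,

$$
a_{\ell m}[-V_\infty w]=-5i\lambda q^4m\Omega\,a^{\rm TS}_{\ell m}\int_0^\infty\frac{j_\ell^2(|m|\Omega r)}{r^2}\,dr=i\delta_{\ell m}a^{\rm TS}_{\ell m}.
\tag{26}
$$

We estimate $a[\nu]$ by (17), in the same three regions.

- On $r\le r_1$, both $|z|$ and $|w|$ are at most $C\Omega^3E(1+\Lambda(0))\le C\Omega^2E$. The shell $S$ has volume $O(\varepsilon^3)$, and $\int\chi V\,d^3x\le C\varepsilon$. Also $r^2V_\infty|w|\le C\varepsilon^2\Omega^3E$. With (5), the contribution is at most $C\varepsilon\Omega^4E$.
- On $r_1\le r\le r_\Omega$, equations (21), (23) and (24) bound the contribution by

$$C\varepsilon^2\Omega^5E\int_{r_1}^{r_\Omega}\big(r^{-1}+\Lambda+1+\Omega^2r^2\big)\,dr\le C\varepsilon^2\Omega^4E .$$

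- On $r\ge r_\Omega$ we have $|\nu|\le C\varepsilon^2\Omega^2r^{-4}(E/r+|w|)$. The contribution is at most

$$C\varepsilon^2\Omega^{3/2}\big(\Omega^{5/2}E+\Omega^2\|w/r\|_{L^2}\big)\le C\varepsilon^2\Omega^4E .$$

Thus

$$\|a^{\rm out}-(1+i\delta)a^{\rm TS}\|\le C\varepsilon\Omega^4E .$$

Since $|\delta_{\ell m}|\le C\varepsilon^2\Omega^2$ uniformly in $\ell$ and $m$, both bounds in (15) follow. Phases do not change $\|a\|$, which gives the statement about the luminosity. This proves (a).

*Optimality.* Let $\lambda\le1$. Spherical sources have no amplitudes (12), so $a[\sigma]-a^{\rm TS}$ is the amplitude of

$$\lambda f(\psi_{\rm TS})-\lambda f(q/r)\mathbf 1_{r\ge r_1}.$$

This source is at most $C\lambda/d$ for $r\le r_1$, by (B.1). Outside it is at most $C\lambda r^{-5}(r^{-2}+\Omega^2)$, by (20). Then (17) gives $\|a^{\rm TS}-a[\sigma]\|\le C\lambda\Omega^2$. We also have $q=Q/2\pi+O(\lambda)$, $\|a[\sigma]\|\le C\Omega^2$ and

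$$|a_{22}[\sigma]|=2Q\,j_2(2\Omega)\,|Y_{22}(\pi/2,0)|\ge c\Omega^2 .$$

For small $\lambda$ it follows that $|a^{\rm TS}_{22}|\ge cE>0$ and $|\delta_{22}|\ge c\lambda\Omega^2$. The last estimate in the proof of (a) now gives (b).

*The Gaussian cutoff.* Here $\eta r^4$ is bounded, and on $r\ge r_\Omega$ we have $\eta\le C_n\Omega^n$ for every $n$. The second and third regions then contribute to $\Gamma$ no more than the bound for the first. Hence $|z|\le C\Omega^3E\varepsilon/(\varepsilon+d)$.

Apply (17) directly to $\mathcal L(\chi z)=[\mathcal L,\chi]z-\chi V(z+w)$. The first term of (17) is at most

$$C\Omega^5E\Big(\varepsilon+\int\chi V(1+r)^4\,d^3x\Big)\le C\varepsilon\Omega^5E .$$

The second obeys the same bound, by (21) and the smallness of $\eta$ on $r\ge r_\Omega$. This proves (c). ∎

## 4. Conclusion and discussion

For the scalar model of [3,4], effective linearity holds with a relative error bounded by a constant times $\varepsilon v^2$. This is not a weak field result. By (19), at fixed speed the nonlinearity suppresses the radiation by an arbitrarily large factor as $\lambda\to\infty$. In the same limit the *relative* error of the extraction tends to zero, at least as fast as $\lambda^{-1/2}\ln\lambda$.

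Parts (b) and (c) of Theorem 2 delimit the argument of [2] that the error is as small as radiation reaction. The argument is right for a localized nonlinearity. It fails for the uncut quintic one, whose tail shifts the phase of the quadrupole wave by

$$\delta_{22}=-\frac{4\pi}{21}\lambda q^4v^2 .$$

Applying (13) requires only the monopole coefficient of a solution that has already been computed, and it gains two powers of $v$.

The results have definite limits. We have not evaluated the constants, so the theorems do not certify any particular published computation. The radiation conditions are imposed at infinity, and the 3+1 theorems use the screening sign of the nonlinearity. As in the numerical tests, the orbits are prescribed, so type III is compared with type II and not with the inspiral. Nothing is proved here about GR, where the wave operator is itself nonlinear and the long range field decays more slowly.

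## Appendix A. Green function estimates

For $|y|\le r_\Omega$, the kernel of $G_{\rm out}$ is the retarded field of a unit charge corotating at $y$. With $x_s=R_{\Omega s}x$ and $e_3$ the orbital axis,

$$
\mathcal K(x,y)=\frac1{2\pi}\int_0^\infty\delta\big(s^2-|x_s-y|^2\big)\,ds=\frac1{4\pi\,[\,s+\Omega\,y\cdot(e_3\times x_s)\,]} .
$$

In the last expression $s$ is the unique root of $s=|x_s-y|$. We have

$$|y\cdot(e_3\times x_s)|\le|y|s,\qquad \big|s-|x-y|\big|\le\Omega|y|s,\qquad \Omega|y|\le\tfrac12(1+v_1).$$

These prove (G2). The advanced kernel is treated in the same way.

Now let $|y|\le\varrho\equiv\frac14\min(r,1/\Omega)$, where $r=|x|$. Set

$$\xi=|y|/r,\quad \zeta=\Omega|y|,\quad e=y/|y|,\quad n=R_{\Omega r}x/r,\quad s=r+\tau|y|,$$

so that $|\tau|\le1$. Then

$$
2\tau+\xi\tau^2=\xi-2e\cdot R_{\zeta\tau}n,\qquad
4\pi r\mathcal K=\big[1+\xi\tau+\zeta\,e\cdot(e_3\times R_{\zeta\tau}n)\big]^{-1}.
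$$

For $|\xi|,|\zeta|\le\frac14$ the bracket is at least $\frac12$, and the root $\tau$ is simple. So $4\pi r\mathcal K$ is a smooth function of $(\xi,\zeta,e,n)$ on a compact set, equal to 1 at $\xi=\zeta=0$. Replacing $y$ by $-y$ is equivalent to reversing the signs of $\xi,\zeta,\tau$. Hence

$$
\Big|\mathcal K(x,y)+\mathcal K(x,-y)-\frac1{2\pi r}\Big|\le\frac{C|y|^2}{r\varrho^2}.
\tag{A.1}
$$

*Proof of Lemma 4.* Let $\nu=\mathcal L(\chi\psi_{\rm TS})$. Then $\int\nu=4\pi q$, and $G\mu_{\rm TS}=G\nu$ for $r\ge r_1$. If $\varrho<r_1$, then $r^{-2}+\Omega^2\ge c$, and (20) follows from (4) and (8).

Suppose $\varrho\ge r_1$. Let $g$ be even, with $|g(y)|\le CA|y|^{-5}$ for $|y|\ge r_1$. Using (A.1) for $|y|\le\varrho$ and (G1) outside gives

$$
\Big|Gg-\frac1{4\pi r}\int g\Big|\le\frac{C}{r\varrho^2}\Big(A+\int_{|y|\le\varrho}|y|^2|g|\,d^3y\Big).
\tag{A.2}
$$

For $g=\nu$ the last integral is at most $CA(1+\ln\varrho)\le CA\varrho$. Thus

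$$|\psi_{\rm TS}-q/r|\le CAr^{-1}(r^{-1}+\Omega)\qquad(r\ge r_1).$$

Next take $g=\nu+\lambda f(q/r)\mathbf 1_{r\ge r_1}$. By the bound just obtained, $|g|\le CAr^{-5}(r^{-1}+\Omega)$ for $r\ge r_1$. The last integral in (A.2) is now at most $CA$.

The remainder $\nu-g$ is spherical and $O(Ar^{-5})$. On it $G=N$, and its potential differs from the Coulomb field of its total charge by $O(Ar^{-3})$. Adding the two parts gives (20). ∎

## Appendix B. Screening of the particles

Here we prove Lemma 1. Let

$$H=A^{-1}\sup_{r\ge r_\Omega}r|\psi|,$$

so that (7) reads $H\le c_0(\varepsilon\Omega)^{-1/2}$. On the sphere $r=r_\Omega$ we have $|\psi|\le b_0\equiv2HA\Omega\le2$.

*Step 1: a rough bound.* The function $f(\psi)$ has the sign of $\psi$, and $\psi-tG\sigma$ is continuous. The maximum principle gives

$$
-b_0\le\psi\le tG\sigma+b_0,\qquad\text{so}\qquad |\psi|\le C(1+1/d)\qquad(r\le r_\Omega).
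\tag{B.1}
$$

*Step 2: the edge of the core.* We claim that $|\psi(x_0)|\le C$ when $\varepsilon/2\le d(x_0)\le3\varepsilon/2$. If $\varepsilon=\varepsilon_0$, this follows from (B.1). Otherwise $\lambda\ge1$, and on the ball $|x-x_0|\le\varepsilon/4$ we use

$$U=1+\frac C\varepsilon\,\frac{\cosh(k|x-x_0|)}{\cosh(k\varepsilon/4)},\qquad k=c_1\lambda^{1/2},\quad c_1\le1 .$$

By (B.1), $U\ge|\psi|$ on the boundary. We have $|\mathcal LU|\le Cc_1\lambda U$, while $\eta f(U)\ge cU$. So $U$ is a supersolution for a small $c_1$ that does not depend on $B$. Since $f$ is odd and increasing, $|\psi|\le U$.

We now fix $B=6/c_1$. Then $k\varepsilon/4\ge\ln(2+\lambda)$, so $U(x_0)\le1+C/[\varepsilon(2+\lambda)]\le C$. This proves the claim.

In this range of field values, $\eta|f(\psi)|\ge c|\psi|^5$. For $\lambda\ge1$ and $d(x_0)=\varepsilon$ we use the barrier of Keller and Osserman [13],

$$U=C_2\lambda^{-1/4}\varepsilon^{1/2}\big(\varepsilon^2/4-|x-x_0|^2\big)^{-1/2},\qquad |x-x_0|<\varepsilon/2 .$$

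It blows up at the boundary and satisfies $|\mathcal LU|\le CC_2^{-4}\lambda U^5$. For large $C_2$ we therefore have $\mathcal L(\pm\psi-U)\le0$ wherever $\pm\psi>U$. Hence $|\psi|\le U$, and

$$|\psi|\le CA/\varepsilon\qquad\text{on } d=\varepsilon .$$

For $\lambda<1$ this bound already follows from (B.1).

*Step 3: outside the core.* In the region $d>\varepsilon$, $r<r_\Omega$, compare $\pm\psi$ with $CA\,G\sigma+b_0$ and use (G2). For $r\ge r_\Omega$, use the definition of $H$. Together these give

$$
|\psi|\le\frac{CA}{d}\big[1+H\min(1,\Omega d)\big]\qquad(d\ge\varepsilon).
\tag{B.2}
$$

*Step 4: the wave zone.* We have $H\Omega\varepsilon\le1$ and $\lambda A^4\le\varepsilon^2$. Equations (5) and (B.2) therefore give

$$
|\mathcal L(\chi\psi)|\le CA\varepsilon^2\big[(\varepsilon+d)^{-5}+H^5(\Omega^{-1}+r)^{-5}\big].
\tag{B.3}
$$

Apply $G$, using (4) for the first term and (G1) for the second. This yields

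$$H\le C_3\big(1+H^5\varepsilon^2\Omega^2\big)\le C_3+C_3c_0^4H .$$

The constant $C_3$ does not depend on $c_0\le1$. Fix $c_0$ so that $C_3c_0^4\le\frac12$. Then $H\le2C_3$, and (B.2) and (B.3) become (8). ∎

## Appendix C. Two-plus-one dimensional theory

In our units the model of [2] is

$$
\mathcal L\psi=\sigma+\lambda\kappa^2F(\psi),\qquad \kappa=e^{-\alpha^2\rho^2/2},\qquad F(s)=\frac{s^3}{(1+s^2)^{3/2}},
$$

on the plane with polar coordinates $\rho,\varphi$. The charges are opposite, $\psi$ is odd under $x\to-x$, and $\lambda$ may have either sign. For odd $m$ the amplitudes are

$$a_m=\int(\mathcal L\psi)\,J_{|m|}(|m|\Omega\rho)\,e^{-im\varphi}\,d^2x .$$

The luminosity is proportional to $\|a\|^2=\sum|m||a_m|^2$. With $\Phi=\kappa\psi$ and $T=\kappa G\kappa$, the integral equation on odd functions in $L^2$ is

$$
\Phi=\kappa G\sigma+\lambda T\big[\kappa F(\Phi/\kappa)\big].
\tag{C.1}
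$$

Let $T_0$ be the operator $T$ at $\Omega=0$. We call a static solution $\psi_s$ *nondegenerate* if $1-\lambda T_0F'(\psi_s)$ is invertible. This is automatic for $\lambda\le0$, since $T_0\geq0$ and $F'\geq0$. It is also automatic for small $|\lambda|$.

**Theorem 3.** *Outgoing, ingoing and TSGF solutions exist for every real $\lambda$ and every $0\le\Omega<1$. If $\psi_s$ is nondegenerate and $\Omega$ is small, there is exactly one solution of each kind near $\psi_s$, and*

$$\|a^{\rm out}-a^{\rm TS}\|\le C\Omega^2\|a^{\rm TS}\| .$$

*Here $C$ and the allowed range of $\Omega$ may depend on $\lambda$ and $\psi_s$.*

*Proof.* Let $T(k)$ be the operator on odd functions with kernel $\frac i4\kappa(x)H_0^{(1)}(k|x-y|)\kappa(y)$. In Hilbert–Schmidt norm it is continuous for $k>0$ and tends to 0 as $k\to\infty$. It also converges as $k\to0$, because the divergent constant in $H_0^{(1)}$ annihilates odd functions.

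The $T(k)$ thus form a precompact set of compact operators. Their norms on the mode $m$ consequently tend to zero as $|m|\to\infty$, uniformly in $k$. On each mode, $T$ is $T(|m|\Omega)$, its complex conjugate, or their average. Hence $T$ is compact and norm continuous in $\Omega\ge0$.

For the point sources, solve $\mathcal LD=\sigma$ with zero boundary data on a disc that contains the particles and lies inside the light circle. Let $\chi_1$ be a radial cutoff supported in the disc and equal to 1 near the particles. Then

$$G\sigma=\chi_1D-G[\mathcal L,\chi_1]D .$$

By elliptic theory, $\kappa G\sigma$ lies in $L^2$ and depends continuously on $\Omega$. Since $F$ is bounded and Lipschitz, the right side of (C.1) is a continuous map with precompact range. Schauder's theorem gives a solution.

Let $V$ be a secant of $F$ between two fields whose $\Phi$ tend to $\kappa\psi_s$ in $L^2$. Then $V$ is bounded and tends to $F'(\psi_s)$ locally in measure. Compactness of $T_0$ implies that $TV\to T_0F'(\psi_s)$ in norm as $\Omega\to0$.

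It follows that Newton's iteration for (C.1), with the derivative frozen at $\psi_s$, is a contraction of a small ball. This gives local existence and uniqueness. It also follows that $(1-\lambda TV)^{-1}$ is uniformly bounded.

The difference $u=\psi_{\rm out}-\psi_{\rm TS}$ satisfies

$$
(1-\lambda T_{\rm out}V)\,\kappa u=\kappa w,\qquad
w=\frac i4\sum{\rm sgn}(m)\,a^{\rm TS}_mJ_{|m|}(|m|\Omega\rho)\,e^{im\varphi}.
$$

For $m\ge1$,

$$
\|\kappa J_m(m\Omega\rho)\|_{L^2}^2\le C\Omega^2/m .
\tag{C.2}
$$

To see this for $\rho\le1/(2\Omega)$, use $|J_m(m\Omega\rho)|\le(e\Omega\rho/2)^m$. For larger $\rho$, use $\kappa^2\rho^2\le C\Omega^2$ and $\int_0^\infty J_m^2(s)\,ds/s=1/(2m)$.

By (C.2), $\|\kappa u\|_{L^2}\le C\|\kappa w\|_{L^2}\le C\Omega\|a^{\rm TS}\|$. The source of $u$ is $\lambda\kappa^2Vu$. A second use of (C.2), mode by mode, gives $\|a^{\rm out}-a^{\rm TS}\|\le C\Omega\|\kappa u\|_{L^2}$. ∎
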